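# Optimal estimation of arbitrary functionals of large volatility matrices for Itô processes with leverage and measurement errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volatility of an Itô process may react to past prices. Its integrated volatility matrix $\Gamma$ is then a random target that can depend on the errors made in estimating it. This paper studies the minimax risk for an arbitrary continuous functional $F(\Gamma)$ of a $p$-dimensional process observed at $n$ times. Let $m$ be the effective sample size, of order $\sqrt n$ with noise and $n$ without. For $p\le cm$, the risk equals the expected modulus of continuity of $F$ in the direction of a Gaussian matrix of scale $m^{-1/2}$, up to constants and a slight enlargement of the parameter class. One plug-in estimator attains it for all $F$ at once. For convex structural classes in any dimension, a related modulus gives the risk up to a factor $\log p$. Thus the bias corrections available for independent data cannot improve the rate. When the noise is independent of the process, new rates appear, such as $p^{3/8}n^{-1/4}$ for a diagonal entry of $\Gamma^{-1}$.

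## 1. Introduction

Portfolio selection, hedging and risk measurement depend on how the prices of many assets move together. Prices are commonly modelled as an Itô process observed with microstructure noise, and their comovement is summarized by the integrated volatility matrix $\Gamma$. What is finally used is often a functional of $\Gamma$: its spectrum, an entry of its inverse, or the risk of the minimum variance portfolio.

In fixed dimension the optimal rate under noise is $n^{-1/4}$ [Gloter and Jacod (2001)], and realized kernels attain it [Barndorff-Nielsen et al. (2008)]. For growing dimension, Wang and Zou (2010) introduced threshold estimators, and Tao, Wang and Zhou (2013) found the optimal rate for sparse $\Gamma$ in matrix norms. Christensen, Nielsen and Podolskij (2023) and Koike (2023) obtained matrix norm bounds without noise. The upper bounds in these papers allow predictable volatility, while the lower bounds that we know of use constant volatility. Together they suggest that the problem behaves like covariance estimation from an independent sample.

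For independent samples, many functionals can be estimated much better than by plug-in. Examples are the log-determinant [Cai, Liang and Zhou (2015)], the spectrum [Kong and Valiant (2017)] and smooth functionals [Koltchinskii (2021)]. Zheng and Li (2011) asked whether good inference on the spectrum of $\Gamma$ is possible without sparsity, and gave a positive answer when volatility is a scalar process times a fixed matrix. Xia and Zheng (2014) argued informally that some such restriction is needed.

We give a minimax theory for predictable volatility that covers all functionals together. Let $F$ take values in a metric space with distance $d$, and let $G$ be a standard Gaussian symmetric matrix. Our main result says that, for $p\le cm$,
$$
\text{minimax risk for }F(\Gamma)\ \asymp\ E\,\sup_\theta\, d\big(F(\theta+G/\sqrt m),\,F(\theta)\big).
$$
No smoothness of $F$ is needed. The supremum is inside the expectation because the matrix is settled after part of the estimation error has been realized. We extend the result to convex classes in all dimensions, with a logarithmic loss. It follows, for instance, that the spectrum can be estimated consistently, uniformly over the model, if and only if $p=o(m)$.

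The lower bound has three steps. First, we show that two volatility matrices which explain the first half of the data equally well can be continued to two models with identical data. Second, we couple two draws from a posterior distribution so that their difference is exactly Gaussian. Third, for structured classes, we break a subgaussian difference into logarithmically many posterior differences. The upper bound rests on the recent solution of Talagrand's convexity problem by Hua, Song and Tudose (2026).

The formula is an analogue of the modulus of Donoho and Liu (1991), which treats linear functionals of a fixed parameter. Targets chosen after the noise is seen are studied in adaptive data analysis [Wang, Lei and Fienberg (2016)], and we use an information inequality of the kind in Russo and Zou (2016). Our coupling uses the stochastic localization of Eldan (2013). Alberts, Xu and Ye (2025) also couple measures by localizing them jointly. Under contamination, Diakonikolas and Kane (2021) found that covariance testing is as hard as estimation. Here no observation is contaminated.

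Section 2 describes the model and the estimator. Section 3 gives upper bounds, Section 4 establishes optimality, and Section 5 computes rates. Proofs are in Section 6 and the Appendix.

## 2. Volatility matrix estimation

### 2.1. The model set-up

On a filtered probability space, let
$$
dX_t=\sigma_t^TdB_t,\qquad X_0=0,\qquad \gamma_t=\sigma_t^T\sigma_t,\qquad \Gamma=\int_0^1\gamma_t\,dt,
$$
where $B$ is a $p$-dimensional Brownian motion and $\sigma$ is predictable. For an even $n$ we observe
$$
Y_l=X_{t_l}+\varepsilon_l,\qquad t_l=l/n,\quad l=0,\dots,n.
$$
The noise has a known scale $\kappa\in[0,1]$, and $\kappa=0$ is allowed. Put
$$
H_0=\max(1,\lceil\kappa\sqrt n\,\rceil),\qquad m=n/H_0\asymp\min(n,\sqrt n/\kappa).
$$

### 2.2. Estimator

Let $g(x)$ equal $1$ for $x\le0$, $\cos^2(\pi x/2)$ on $[0,1]$, and $0$ for $x\ge1$. For an integer $1\le H\le n$ set $k_j=g((|j|-1)/H)$ and
$$
\tilde\Gamma_H=\sum_{l,l'=1}^nk_{l-l'}\,(Y_l-Y_{l-1})(Y_{l'}-Y_{l'-1})^T .
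$$
This is the flat-top realized kernel of Barndorff-Nielsen et al. (2008). We write $\tilde\Gamma=\tilde\Gamma_{H_0}$.

## 3. Asymptotic theory for the plug-in estimator

Let $\mathbb S$ be the space of symmetric $p\times p$ matrices, with $\langle A,B\rangle=\operatorname{tr}AB$. The Frobenius, spectral and nuclear norms are $|A|$, $\|A\|$ and $\|A\|_*$. Let $G$ be a standard Gaussian vector in $\mathbb S$, and $G_L$ its projection on a subspace $L$. By Jensen's inequality and Gaussian concentration,
$$
P(\|G_L\|>2\sqrt p+x)\le e^{-x^2/2}.\tag{1}
$$
A random $S\in\mathbb S$ is *$s$-subgaussian* if $Ee^{\langle T,S\rangle}\le e^{s^2|T|^2/2}$ for all $T\in\mathbb S$.

Fix $\Lambda\ge4$ and let $\mathcal S=\{\theta\in\mathbb S: I\preceq\theta\preceq\Lambda I\}$. Constants $c,C>0$ depend only on $\Lambda$ unless we say otherwise. We impose three conditions.

**A1.** $I/2\preceq\gamma_t\preceq2\Lambda I$ for all $t$.

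**A2.** $\varepsilon_0=\varepsilon_n=0$. Each $\varepsilon_l$ is $\mathcal F_{t_l}$-measurable, and $E[e^{u^T\varepsilon_l}\mid\mathcal F_{t_l-}]\le e^{\kappa^2|u|^2/2}$ for all $u\in\mathbb R^p$.

**A3.** $\Gamma\in\Theta$ almost surely, where $\Theta\subset\mathcal S$ is compact.

Condition A2 allows an unknown, time-varying noise covariance. It also allows volatility to react to past observed prices, noise included. Noise independent of the process is treated in Section 5. The exact endpoints remove edge effects.

Let $\mathcal P(\Theta)$ be the set of models satisfying A1–A3. Let $\mathcal D\subset\mathcal S$ be compact and convex, and let $F$ be a continuous map from $\mathcal D$ to a metric space. For $\Theta\subset\mathcal D$ define
$$
R(\Theta)=\inf_{\hat F}\sup_{\mathcal P(\Theta)}E\,d(\hat F,F(\Gamma)),
$$
where randomized estimators are allowed. The modulus of $F$ in the direction $x\in\mathbb S$ is
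$$
\omega(x)=\max\{d(F(\theta+x),F(\theta)):\ \theta,\ \theta+x\in\mathcal D\},
$$
with $\omega(x)=0$ if there is no such $\theta$. It is even and upper semicontinuous. By convexity of $\mathcal D$,
$$
\omega(x)\le K\omega(x/K)\quad\text{for integers }K\ge1.\tag{2}
$$

**Theorem 1.** *Assume A1–A2. Let $\Xi=\tilde\Gamma_H-\Gamma$ and $v=H/n+\kappa^2/H+\kappa^4n/H^3$. For $T\in\mathbb S$ and $y>0$,*
$$
Ee^{\langle T,\Xi\rangle}\le e^{Cv|T|^2}\quad\text{if }\|T\|^2\le cn/(Hv),\tag{3}
$$
$$
P(\|\Xi\|>y\sqrt v)\le2\cdot9^p\exp\{-c\min(y^2,y\sqrt{n/H})\}.\tag{4}
$$
*In particular $E\|\Xi\|^2\le Cvp$ if $p\le n/H$. For $H=H_0$ we have $1/m\le v\le3/m$, so (3) holds for $\|T\|\le cm$.*

For $\delta\in(0,1]$ let $\mathcal D_\delta=\{\theta:\theta+x\in\mathcal D\text{ whenever }\|x\|\le\delta\}$, assumed nonempty. Let $\hat\Gamma=\tilde\Gamma$ if $\tilde\Gamma\in\mathcal D_{\delta/2}$. Otherwise let $\hat\Gamma$ be a fixed point of $\mathcal D_{\delta/2}$.

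**Theorem 2.** *There are $c,C$ depending only on $\Lambda$ and $\delta$ such that, for $p\le cm$ and every $F$,*
$$
\sup_{\mathcal P(\mathcal D_\delta)}E\,d(F(\hat\Gamma),F(\Gamma))\le C\,E\omega(G/\sqrt m).
$$

## 4. Optimal convergence rate

**Theorem 3.** *For all $n$, $p$, $\mathcal D$ and $F$, and all $0<\tau\le(m+p)^{-1/2}$,*
$$
R(\mathcal D)\ge c\,E\omega(\tau G).
$$

**Remark 1.** For $p\le cm$, Theorems 2 and 3 and (2) give
$$
R(\mathcal D_\delta)\ \lesssim\ E\omega(G/\sqrt m)\ \lesssim\ R(\mathcal D).
$$
The constants and the estimator $\hat\Gamma$ do not depend on $F$. The set $\mathcal D$ may be all of $\mathcal S$ or a neighbourhood of one matrix.

Larger dimensions call for structure, such as bandedness or bounded absolute row sums. Define
$$
\Omega(\Theta)=\sup E\,d(F(\theta),F(\theta')),
$$
where the supremum is over random pairs $\theta,\theta'\in\Theta$ whose difference is $m^{-1/2}$-subgaussian.

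**Theorem 4.** *Let $\Theta$ be compact and convex, let $\delta\in(0,1]$, and suppose that $\mathcal D=\Theta+\delta(\Theta-\Theta)\subset\mathcal S$. For all $n$, $p$ and $F$,*
$$
R(\Theta)\le C\,\Omega(\Theta),\qquad \Omega(\Theta)\le C\delta^{-1}\log(2p)\,R(\mathcal D).
$$

**Remark 2.** If $\Theta$ is centrally symmetric, $\mathcal D$ is its dilation by $1+2\delta$. We do not know whether the logarithm is needed.

Without convexity, the proof still bounds $R(\Theta)$ by the supremum over $Cm^{-1/2}$-subgaussian differences. The largest entry of such a difference is of order at most $\sqrt{\log(2p)/m}$. For the class $\max_i\sum_j|\theta_{ij}|^q\le\pi$ with $q<1$, this gives the spectral norm rate $\pi(\log(2p)/m)^{(1-q)/2}$ of Tao, Wang and Zhou (2013). Our lower bound for general $F$ does not cover these nonconvex classes.

### 4.1. Model transformation

Call $[0,1/2]$ the morning and $(1/2,1]$ the afternoon. Take the interior noises i.i.d. $N(0,\kappa^2I)$, and let $\gamma_t=I+2A$ in the morning, with $\|A\|\le1/4$. Let $Q_A$ be the law of the morning record
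$$
Z=(Y_1,\dots,Y_{n/2-1},X_{1/2}).
$$

We diagonalize this record as in Tao, Wang and Zhou (2013). Across time, the noise in its increments has covariance $\kappa^2$ times the Laplacian of a path with $n/2$ vertices. The eigenvalues of this Laplacian are $4\sin^2(\pi j/n)$, $0\le j<n/2$. Multiplying the increments by $\sqrt n$ and passing to the eigenbasis turns $Z$ into independent vectors
$$
U_j=P_j+e_j\sim N(0,w_j^{-1}I+2A),\qquad w_j=\frac1{1+b_j},\quad b_j=4n\kappa^2\sin^2\frac{\pi j}n.\tag{5}
$$
Here $P_j\sim N(0,I+2A)$ comes from the process and $e_j\sim N(0,b_jI)$ from the noise. Since $b_j\ge16\kappa^2j^2/n$, we have $\sum_jw_j\le Cm$. The formula for the Gaussian Kullback–Leibler divergence gives
$$
\mathrm{KL}(Q_A\|Q_{A'})\le C|A-A'|^2\sum_jw_j^2\le C_0m|A-A'|^2.\tag{6}
$$

The same calculation applies to constant volatilities $\theta,\theta'\in\mathcal D$ on all of $[0,1]$. Two laws with divergence at most $C$ have overlap at least $e^{-C}/2$. So Le Cam's two-point bound gives $\omega(x)\le CR(\mathcal D)$ for $|x|\le m^{-1/2}$, and by (2),
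$$
\omega(x)\le C(1+\sqrt m\,|x|)\,R(\mathcal D)\quad\text{for all }x.\tag{7}
$$

### 4.2. Lower bound

Call a random triple $(A,A',Z)$ *concealed* if $\|A\|,\|A'\|\le1/4$, the law of $Z$ given $A$ is $Q_A$, and the law of $Z$ given $A'$ is $Q_{A'}$. For example, $A'$ may be a draw from the posterior of $A$ given $Z$.

**Proposition 5.** *Let $(A,A',Z)$ be concealed, and let $\theta,\theta'$ be $\mathcal S$-valued measurable functions of $(A,A')$. There are two models satisfying A1–A2, with volatility constant in each half of the day, that can be coupled as follows. Their integrated volatility matrices are $\theta$ and $\theta'$, and their data coincide on $\{\theta-\theta'=A-A'\}$. Consequently*
$$
E\omega(A-A')\le2R(\mathcal D).\tag{8}
$$

**Proposition 6.** *Let $Q_A$ be the law of finitely many independent vectors $U_j\sim N(0,w_j^{-1}I+2A)$, with any weights $w_j\in(0,1]$. Let $\mu\ge p+\sum_jw_j$, let $0<\tau\le c/\sqrt\mu$, and let $L\subset\mathbb S$ be a subspace. There are a concealed triple and a copy of $G_L$ on the same probability space such that*
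$$
P(A-A'\ne\tau G_L)\le Ce^{-c\mu}.
$$

Taking $L=\mathbb S$, $\theta'=2I$ and $\theta=2I+A-A'$ gives an exact failure of identifiability.

**Corollary 7.** *There are two models in $\mathcal P(\mathcal S)$ under which the data have exactly the same law. In one, $\Gamma=2I$ almost surely. In the other, $\Gamma=2I+cG/\sqrt{m+p}$ outside an event of probability $Ce^{-c(m+p)}$.*

For $p\le m$ this alternative lies at Frobenius distance of order $p/\sqrt m$ from $2I$, yet no test can distinguish the two models. With $m$ independent observations, distances of order $\sqrt{p/m}$ are detectable [Cai and Ma (2013)].

## 5. Rates for spectral and portfolio functionals

Let $f\in C^2(0,\infty)$ be not affine on $[1,\Lambda]$, and let $u$ be a unit vector. Consider
$$
F_1(\theta)=p^{-1}\operatorname{tr}f(\theta),\qquad F_2(\theta)=u^T\theta^{-1}u,
$$
and the spectral distribution $F_3(\theta)$ with the Wasserstein-1 distance. The choice $f=\log$ gives the normalized log-determinant. The functional $F_2$ includes the diagonal of the precision matrix. With $u=p^{-1/2}(1,\dots,1)^T$, the minimum portfolio variance is $1/(pF_2)$.

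**Theorem 8.** *Let $p\ge2$ and $\Theta=\mathcal S$. Constants may depend on $f$.*

*(i) For each of $F_1,F_2,F_3$, we have $R(\mathcal S)\asymp\min(1,\sqrt{p/m})$.*

*(ii) Fix $\kappa>0$, on which constants may also depend. Restrict the models to those whose interior noises are i.i.d. $N(0,\kappa^2I)$ and independent of $(X,\gamma)$. For $p\le cn^{1/9}$, the minimax risk is of order*
$$
p^{1/4}n^{-1/4}\ \text{ for }F_1,\qquad p^{3/8}n^{-1/4}\ \text{ for }F_2 .
$$
*Plug-in attains these rates with $H\asymp\sqrt n/p^{1/2}$ and $H\asymp\sqrt n/p^{1/4}$, respectively.*

**Remark 3.** With constant volatility, no noise and $p\le n/2$, the normalized log-determinant has rate $(pn)^{-1/2}$ and $F_2$ has rate $n^{-1/2}$. By (i), predictable volatility costs factors $p$ and $\sqrt p$.

Part (ii) uses independent noise, as in Tao, Wang and Zhou (2013). Even then, the rate $n^{-1/4}$ is lost as soon as $p\to\infty$. The bandwidths are shorter than usual because this shifts the error towards the noise, to which the volatility cannot react. We do not have a formula for general $F$ under independent noise.

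**Remark 4.** Sparsity does not remove the effect. Let $\Theta$ consist of the diagonal matrices with entries in $[2,3]$, and take $\delta=1/2$, $f=\log$ and $m\ge4$. For independent signs $s_i$, let $\theta_{ii}=2$ if $s_i=1$ and $\theta_{ii}=3$ otherwise, and put $\theta'_{ii}=\theta_{ii}+s_i/\sqrt m$. Then $E[F_1(\theta')-F_1(\theta)]\ge c/\sqrt m$. Theorem 4 gives $R(\mathcal D)\ge c/(\sqrt m\log(2p))$ for every $p$. Averaging over $p$ uncorrelated assets therefore gains at most a logarithm.

## 6. Proofs

We use the following result of Hua, Song and Tudose (2026, Corollary 1.2), which builds on van Handel (2025). It is stated there under a tail condition that our definition implies.

**Three Gaussians theorem.** *There is a universal $c_*>0$ such that, for every 1-subgaussian vector $S$ in a Euclidean space, $c_*S$ has the law of $G_1+G_2+G_3$ for some standard Gaussian vectors $G_i$, not necessarily independent.*

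Three lemmas are proved in the Appendix.

**Lemma 9.** *Let $\xi_t\in\mathbb R^p$, $t\in[0,1]$, be a measurable process. Suppose that $\xi_t$ is $\mathcal F_{(t+\Delta)\wedge1}$-measurable and that $E[e^{u^T\xi_t}\mid\mathcal F_{(t-\Delta)\vee0}]\le e^{s|u|^2/2}$ for all $u$. If $s\Delta\|T\|^2\le1/12$, then*
$$
E\exp\int_0^1|T\xi_t|^2dt\le e^{2s|T|^2}.
$$

**Lemma 10.** *Suppose that $\|S\|\le\Lambda$ almost surely and that $Ee^{\langle T,S\rangle}\le e^{C|T|^2/m}$ for $\|T\|\le cm$. Then $S$ is $C'm^{-1/2}$-subgaussian, where $C'$ depends only on $c,C,\Lambda$.*

**Lemma 11.** *Let $\nu(dv)\propto\exp\{-|v|^2/2+\varphi(v)\}dv$ on a Euclidean space, where $\varphi$ is smooth and $\|\nabla^2\varphi\|\le1/10$. There are $V,V'$, each with law $\nu$, such that $V-V'\sim N(0,2I)$.*

### 6.1. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Put $x_l=X_{t_l}-X_{t_{l-1}}$, $k'_j=k_j-k_{j+1}$ and $k''_j=2k_j-k_{j+1}-k_{j-1}$. These coefficients vanish for $|j|>H+1$, and
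$$
|k'_j|\le2/H,\qquad|k''_j|\le5/H^2,\qquad k''_0=0.
$$
Summation by parts, with $\varepsilon_0=\varepsilon_n=0$, gives
$$
\tilde\Gamma_H=\sum_{l,l'}k_{l-l'}x_lx_{l'}^T+\sum_{l,l'}k'_{l-l'}(\varepsilon_lx_{l'}^T+x_{l'}\varepsilon_l^T)+\sum_{l\ne l'}k''_{l-l'}\varepsilon_l\varepsilon_{l'}^T.\tag{9}
$$
By Itô's formula,
$$
M:=\langle T,\Xi\rangle=2\int_0^1h_t^TT\,dX_t+2\sum_lg_l^TT\varepsilon_l,
$$
where, for $t\in(t_{l-1},t_l]$,
$$
h_t=X_t-X_{t_{l-1}}+\sum_{l'<l}(k_{l-l'}x_{l'}+k'_{l'-l}\varepsilon_{l'}),\qquad g_l=\sum_{l'\le l}k'_{l-l'}x_{l'}+\sum_{l'<l}k''_{l-l'}\varepsilon_{l'} .
$$
Let $W=8\Lambda\int|Th_t|^2dt+4\kappa^2\sum_l|Tg_l|^2$. Successive conditioning under A1–A2 gives $Ee^{2M-2W}\le1$. Hence $Ee^M\le(Ee^{2W})^{1/2}$.

Successive conditioning also shows that $h_t$ and $\kappa\sqrt n\,g_{\lceil nt\rceil}$ satisfy the hypothesis of Lemma 9 with $\Delta=(H+3)/n$. The respective values of $s$ are $C(H/n+\kappa^2/H)$ and $C(\kappa^2/H+\kappa^4n/H^3)$, both at most $Cv$. Lemma 9 and the Cauchy–Schwarz inequality give (3).

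For (4), apply Chernoff's bound with $T=\pm\lambda uu^T$, and take a union bound over a $1/4$-net of the sphere with $9^p$ points. Integrating (4) gives the moment bound. For $H=H_0$, use $\kappa^2\le H_0^2/n$. ∎

**Proof of Theorem 2.** Let $\Xi=\tilde\Gamma-\Gamma$ and $E_1=\{\|\Xi\|\le\delta/2\}$. On $E_1$ we have $\hat\Gamma=\Gamma+\Xi$. Put $S=\varsigma\Xi1_{E_1}$, where $\varsigma$ is an independent random sign. Since $Ee^{\langle T,S\rangle}\le E\cosh\langle T,\Xi\rangle$, Theorem 1 and Lemma 10 show that $S$ is $Cm^{-1/2}$-subgaussian.

By the three Gaussians theorem there is an integer $K=K(\Lambda)$ such that, on an extension of the probability space,
$$
S=K(G_1+G_2+G_3)/\sqrt m .
$$
Let $E_2=\{\max_i\|G_i\|\le\delta\sqrt m/(3K)\}$. On $E_1\cap E_2$ we can go from $\Gamma$ to $\hat\Gamma$ in $3K$ steps of the form $\varsigma G_i/\sqrt m$ without leaving $\mathcal D$. On this event, therefore,
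$$
d(F(\hat\Gamma),F(\Gamma))\le K\sum_{i=1}^3\omega(G_i/\sqrt m).
$$

By (1) and (4), the complement has probability at most $Ce^{-cm}$. Let $\omega_0$ be the largest value of $d(F(\theta),F(\theta'))$ over $\theta,\theta'\in\mathcal D_{\delta/2}$ with $|\theta-\theta'|\le m^{-1/2}$. The set $\mathcal D_{\delta/2}$ is convex and has Frobenius diameter at most $\Lambda\sqrt p$, so the loss never exceeds $Cm\omega_0$.

It remains to bound $\omega_0$. For $\theta,\theta'$ as above, couple standard Gaussians $G,G'$ so that $\theta+G/\sqrt m=\theta'+G'/\sqrt m$ with probability at least $0.6$. By (1), with probability at least $1/2$ these points coincide and lie in $\mathcal D$. In that case
$$
d(F(\theta),F(\theta'))\le\omega(G/\sqrt m)+\omega(G'/\sqrt m).
$$
Hence $\omega_0\le4E\omega(G/\sqrt m)$. Since $me^{-cm}$ is bounded, the proof is complete. ∎

### 6.2. Proofs of Propositions 5 and 6 and Theorem 3

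**Proof of Proposition 5.** In the first model, draw $A$ at time 0 and use $\gamma_t=I+2A$ in the morning. At time $1/2$, draw $A'$ from its conditional law given $(A,Z)$, using an independent uniform variable. In the afternoon use
$$
\gamma_t=2\theta-I-2A.
$$
This volatility is predictable, satisfies A1 and integrates to $\theta$ over the day.

In the second model, draw $A'$ first and use $I+2A'$ in the morning. Then draw $A$ given $(A',Z)$, and use $2\theta'-I-2A'$ in the afternoon.

The triple $(A,A',Z)$ has the given joint law in both models. Couple the models so that they share this triple, the afternoon Brownian increments and the noises $\varepsilon_l$, $l\ge n/2$. On $\{\theta-\theta'=A-A'\}$ the afternoon volatilities agree. Since $Z$ contains $X_{1/2}$, all the data then agree.

To prove (8), choose $\theta,\theta'\in\mathcal D$ measurably so that $\theta-\theta'=A-A'$ and $d(F(\theta),F(\theta'))=\omega(A-A')$. This is possible, by the measurable maximum theorem, whenever $A-A'\in\mathcal D-\mathcal D$. Otherwise $\omega(A-A')=0$, and we take any points of $\mathcal D$. By the triangle inequality, the two risks of any estimator add up to at least $E\omega(A-A')$. ∎

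**Proof of Proposition 6.** *Step 1: The prior.* Fix a smooth compactly supported function $\chi$ with $|\chi|\le1/4$ and $\chi(x)=x$ on $[-1/8,1/8]$. Apply it to matrices through their eigenvalues. Write $\chi(v)=\int\hat\chi(s)e^{isv}ds$ and differentiate $e^{isv}$ by Duhamel's formula. This gives, for all $v,h\in\mathbb S$,
$$
|D\chi(v)[h]|\le C|h|,\qquad\|D^2\chi(v)[h,h]\|_*\le C|h|^2.\tag{10}
$$
Let $V$ have the law of $\tau G_L/\sqrt2$. Put $A=\chi(V)$ and draw $Z=(U_j)$ from $Q_A$.

*Step 2: A good event.* Let $M$ be the matrix with columns $w_jU_j$. Given $A$, these are independent Gaussian vectors with covariances at most $2w_jI$. So $Ee^{|M^Tu|^2/8}\le e^{\mu/2}$ for every unit vector $u$. A $1/2$-net with $5^p$ points shows that
$$
\mathcal G=\{\|M\|^2\le C\mu\}
$$
has probability at least $1-e^{-\mu}$. This event depends only on $Z$.

*Step 3: Curvature of the likelihood.* Let $\ell(a)$ be the log-likelihood at any $a$ with $\|a\|\le1/4$. Put $R_j=(w_j^{-1}I+2a)^{-1}$, so that $\|R_j\|\le2w_j$. Then
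$$
\nabla\ell(a)=\sum_j(R_jU_jU_j^TR_j-R_j),
$$
$$
D^2\ell(a)[h,h]=\sum_j\{2\operatorname{tr}(R_jhR_jh)-4U_j^TR_jhR_jhR_jU_j\}.
$$
The matrix $M_a$ with columns $R_jU_j$ equals $\sum_{i\ge0}(-2a)^iM\operatorname{diag}(w_j^i)$. Hence $\|M_a\|\le2\|M\|$ for every such $a$. On $\mathcal G$, it follows that
$$
\|\nabla\ell(a)\|\le\|M_a\|^2+2\mu\le C\mu,\qquad|D^2\ell(a)[h,h]|\le8(\mu+\|M_a\|^2)|h|^2\le C\mu|h|^2.
$$
By (10) and the chain rule, $|D^2(\ell\circ\chi)(v)[h,h]|\le C\mu|h|^2$ for all $v,h\in\mathbb S$.

*Step 4: The coupling.* Given $Z$, the vector $\sqrt2V/\tau$ has density on $L$ proportional to $\exp\{-|v|^2/2+\varphi(v)\}$, where $\varphi(v)=\ell(\chi(\tau v/\sqrt2))$. On $\mathcal G$ we have $\|\nabla^2\varphi\|\le C\mu\tau^2\le1/10$.

Lemma 11 now supplies $V'$, with the same conditional law as $V$ given $Z$, such that $V-V'$ has the conditional law of $\tau G_L$. Its construction is measurable in $Z$. On $\mathcal G$ define $G_L=(V-V')/\tau$. Off $\mathcal G$ put $V'=V$ and draw $G_L$ independently.

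With $A'=\chi(V')$, the triple is concealed. By (1), $\|V\|$ and $\|V'\|$ are at most $1/8$ outside an event of probability $2e^{-c\mu}$. When these bounds and $\mathcal G$ hold, $A-A'=V-V'=\tau G_L$. ∎

**Proof of Theorem 3.** Apply Proposition 6 to (5), with $L=\mathbb S$ and $\mu=C(m+p)$. By (7), $\max\omega\le C\sqrt{mp}\,R(\mathcal D)$. So for $\tau\le c(m+p)^{-1/2}$, (8) gives
$$
E\omega(\tau G)\le2R(\mathcal D)+Ce^{-c(m+p)}\sqrt{mp}\,R(\mathcal D)\le CR(\mathcal D).
$$
The remaining values of $\tau$ follow from (2). ∎

### 6.3. Proof of Theorem 4

**Upper bound.** Let $\mathcal Q$ be the set of all laws of pairs $(\theta,y)\in\Theta\times\mathbb S$ such that
$$
Ee^{\langle T,y-\theta\rangle}\le e^{C|T|^2/m}\quad\text{for }\|T\|\le cm,
$$
with the constants of Theorem 1. This set contains the law of $(\Gamma,\tilde\Gamma)$ under every model in $\mathcal P(\Theta)$. It is convex, tight and weakly closed, hence weakly compact.

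Fix a finite $\eta$-net of $F(\Theta)$. Consider the rules that choose a point of the net with probabilities depending continuously on $y$. The risk is affine in the rule, and affine and continuous in the law. By the minimax theorem of Fan (1953), $R(\Theta)$ is at most the supremum over $\mathcal Q$ of the Bayes risk. For a fixed law, continuous rules approximate measurable ones in $L^1$, so we may use any measurable rule.

Given a law in $\mathcal Q$, draw $\theta'$ from the posterior of $\theta$ given $y$, and report the net point nearest to $F(\theta')$. The risk is at most $E\,d(F(\theta),F(\theta'))+\eta$. Now
$$
\theta-\theta'=(y-\theta')-(y-\theta),
$$
and the two terms have the same law. Also $\|\theta-\theta'\|\le\Lambda$. By the Cauchy–Schwarz inequality and Lemma 10, $\theta-\theta'$ is $Cm^{-1/2}$-subgaussian.

Cut the segment from $\theta$ to $\theta'$ into $\lceil C\rceil$ equal pieces. Each piece is a pair admissible in the definition of $\Omega(\Theta)$. Letting $\eta\to0$ proves the bound.

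**Lower bound.** Let $(\theta,\theta')$ be admissible for $\Omega(\Theta)$. Put $K=\lceil\max(\delta^{-1},2\Lambda,\sqrt{C_0})\rceil$, with $C_0$ from (6).

*Step 1: A resampling chain.* Start with $A_0=(\theta'-\theta)/K$. Given $A_i$, draw $Z_i$ from $Q_{A_i/2}$. Draw $A_i'$ and $A_i''$ independently from the posterior of $A_i$ given $Z_i$, and set
$$
A_{i+1}=(A_i'+A_i'')/2.
$$
By induction, every $A_i$ lies in the convex set $(\Theta-\Theta)/K$, so $\|A_i\|\le1/2$. By Jensen's inequality, every $A_i$ is $(K^2m)^{-1/2}$-subgaussian. The triples $(A_i/2,A_i'/2,Z_i)$ and $(A_i/2,A_i''/2,Z_i)$ are concealed. By (8),
$$
E\omega\Big(\frac{A_i-A_i'}2\Big)+E\omega\Big(\frac{A_i-A_i''}2\Big)\le4R(\mathcal D).\tag{11}
$$

*Step 2: Contraction.* Let $\hat A_i=E[A_i\mid Z_i]$. By the Donsker–Varadhan inequality, the divergence of the posterior of $A_i$ from its prior is at least
$$
\sup_T\Big\{\langle T,\hat A_i\rangle-\frac{|T|^2}{2K^2m}\Big\}=\frac{K^2m|\hat A_i|^2}2.
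$$
The expectation of this divergence is the mutual information of $A_i$ and $Z_i$. By (6), that is at most $E\,\mathrm{KL}(Q_{A_i/2}\|Q_0)\le C_0mE|A_i|^2/4$. Hence $E|\hat A_i|^2\le E|A_i|^2/2$, and
$$
E|A_{i+1}|^2=\tfrac12E|A_i|^2+\tfrac12E|\hat A_i|^2\le\tfrac34E|A_i|^2.
$$
Since $mE|A_0|^2\le p^2$, we have $mE|A_r|^2\le1$ for some $r\le C\log(2p)$. By (7), $E\omega(A_r)\le CR(\mathcal D)$.

*Step 3: Joining the moves.* For $0\le j<K$ let $\theta_j=\theta+jA_0\in\Theta$. Go from $\theta_{j+1}=\theta_j+A_0$ to $\theta_j+A_r$ by the moves
$$
\theta_j+A_i\ \to\ \theta_j+\tfrac12(A_i+A_i')\ \to\ \theta_j+A_{i+1},
$$
and then go to $\theta_j$. All these points lie in $\mathcal D$. Up to sign, the increments are those in (11), followed by $A_r$. Summing over $i$ and $j$ gives
$$
E\,d(F(\theta),F(\theta'))\le K(4r+C)R(\mathcal D).\qquad∎
$$

### 6.4. Proof of Theorem 8

**The moduli.** Take $\mathcal D=\mathcal S$. We claim that, for $\|x\|\le c$,
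$$
\omega_{F_1}(x)\ge c\|x\|_*/p-C\|x\|^2,\qquad\omega_{F_2}(x)\ge c|(I-uu^T)xu|-C\|x\|^2.\tag{12}
$$

For $F_1$, choose $a,b\in(1,\Lambda)$ with $f'(a)\ne f'(b)$. Let $\Pi$ project on the positive eigenspace of $x$. The derivatives of $F_1$ in the direction $x$ at $a\Pi+b(I-\Pi)$ and at $b\Pi+a(I-\Pi)$ differ by $(f'(a)-f'(b))\|x\|_*/p$.

For $F_2$, let $v\perp u$ be a unit vector along $(I-uu^T)xu$. The derivatives at the two points $\{I/2\pm(uv^T+vu^T)/8\}^{-1}$ differ in absolute value by $|(I-uu^T)xu|/4$. In both cases Taylor's formula gives (12).

Take $L=\mathbb S$ for $F_1$, and $L=\{uv^T+vu^T:v\perp u\}$ for $F_2$. Let $N=\dim L$. With probability at least $1/2$,
$$
cN\le|G_L|^2\le CN,\qquad\|G_L\|\le\|G\|\vee\|G_L\|\le C\sqrt p.\tag{13}
$$
For $F_1$ use $\|G\|_*\ge|G|^2/\|G\|$. For $F_2$ use $|(I-uu^T)Gu|=|(I-uu^T)G_Lu|=|G_L|/\sqrt2$. On the event (13), both $\omega(\tau G)$ and $\omega(\tau G_L)$ are then at least $c\tau\sqrt p$, provided that $\tau\sqrt p$ is small.

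**Part (i).** Theorem 3 with $\tau=c(m+p)^{-1/2}$ gives the lower bounds for $F_1$ and $F_2$. The bound for $F_3$ follows, because $F_1$ is a Lipschitz function of $F_3$.

For the upper bounds, truncate the eigenvalues of $\tilde\Gamma$ to $[1,\Lambda]$. The resulting error is at most $\min(2\|\Xi\|,\Lambda)$ in spectral norm. All three functionals are Lipschitz for this norm, so Theorem 1 applies.

**Part (ii), lower bound.** Let $J=\lceil N^{1/4}\sqrt n\,\rceil$, which is less than $n/2$. Apply Proposition 6 to $Z_0=(P_j)_{j<J}$ from (5), with all weights equal to 1 and $\tau=c/\sqrt J$. Build the two models as in Proposition 5, with $Z_0$ in place of $Z$ and with $\theta,\theta'$ chosen as in the proof of (8). Since $Z_0$ is a function of $X$, the noise stays independent of $(X,\gamma)$.

Condition on $(A,A',Z_0)$, which has the same law in both models. On $\{\theta-\theta'=A-A'\}$, the models differ only in the law of $(U_j)_{j\ge J}$. The divergence between these laws is at most
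$$
C|A-A'|^2\sum_{j\ge J}w_j^2\le C|A-A'|^2n^2/J^3.
$$
When $A-A'=\tau G_L$ and (13) holds, this is at most $CNn^2/J^4\le C$. That event has probability at least $1/4$, since the condition $2\le p\le cn^{1/9}$ forces $n$ to be large. On it, the conditional laws of the data have overlap at least $c$, and $d(F(\theta),F(\theta'))\ge c\tau\sqrt p$. The risk is therefore at least
$$
c\tau\sqrt p\asymp p^{1/2}N^{-1/8}n^{-1/4}.
$$
Now $N\asymp p^2$ for $F_1$ and $N\asymp p$ for $F_2$.

**Part (ii), upper bound.** Let $H=\lceil\sqrt n/K\rceil$ with $1\le K\le\sqrt p$. Use $\hat\Gamma=\tilde\Gamma_H$ if its spectrum lies in $[1/2,2\Lambda]$, and $\hat\Gamma=I$ otherwise. With $T=\nabla F(\Gamma)$ and $\Xi=\tilde\Gamma_H-\Gamma$,
$$
|F(\hat\Gamma)-F(\Gamma)-\langle T,\Xi\rangle|\le C\|\Xi\|^2.
$$
This is Taylor's formula when $\|\Xi\|\le1/2$, and it follows from boundedness otherwise. We have $\|T\|_*\le C$ and $|T|\le C\beta$, where $\beta=p^{-1/2}$ for $F_1$ and $\beta=1$ for $F_2$.

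Write $\Xi=\Xi^X+\Xi^\varepsilon$, where $\Xi^\varepsilon$ collects the last two sums in (9). Theorem 1, applied without noise and with noise, gives
$$
E|\langle T,\Xi^X\rangle|\le C\sqrt{pH/n},\qquad E\|\Xi\|^2\le Cpn/H^3 .
$$
Put $z_l=\sum_{l'}k'_{l-l'}x_{l'}$. By independence of the noise,
$$
E[\langle T,\Xi^\varepsilon\rangle^2\mid X,\gamma]\le C\beta^2\Big(\Big\|\sum_lz_lz_l^T\Big\|+\frac n{H^3}\Big).
$$
Apply Lemma 9 to $\sqrt n\,z_{\lceil nt\rceil}$, with $s=C/H$ and $\Delta=(H+3)/n$. For each unit vector $e$ it gives $E\exp\{cn\sum_l(e^Tz_l)^2\}\le e^{Cn/H}$. A $1/4$-net then yields
$$
E\Big\|\sum_lz_lz_l^T\Big\|\le C(1/H+p/n)\le Cn/H^3.
$$
The risk is thus at most
$$
C\big\{(p/K)^{1/2}n^{-1/4}+\beta K^{3/2}n^{-1/4}+pK^3n^{-1/2}\big\}.
$$
Take $K=p^{1/2}$ for $F_1$ and $K=p^{1/4}$ for $F_2$. The first two terms give the stated rates. The third is no larger when $p\le n^{1/9}$. ∎

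## Appendix: Proofs of Lemmas 9–11

**Proof of Lemma 9.** Let $z\sim N(0,I)$ be independent of everything else. If $\lambda s\|T\|^2\le1/4$, then
$$
E[e^{\lambda|T\xi_t|^2}\mid\mathcal F_{(t-\Delta)\vee0}]=E[e^{\sqrt{2\lambda}\,z^TT\xi_t}\mid\mathcal F_{(t-\Delta)\vee0}]\le Ee^{\lambda s|T^Tz|^2}\le e^{2\lambda s|T|^2}.
$$
Cut $[0,1]$ into consecutive intervals $I_b$ of length $\Delta$, the last possibly shorter. Put $W_b=\int_{I_b}|T\xi_t|^2dt$. By Jensen's inequality over $I_b$,
$$
E[e^{3W_b}\mid\mathcal F_{((b-2)\Delta)\vee0}]\le e^{6|I_b|s|T|^2}.
$$
The variables $W_{b-3},W_{b-6},\dots$ are measurable for this $\sigma$-field. Multiply the bounds within each residue class modulo 3, and combine the classes by Hölder's inequality. ∎

**Proof of Lemma 10.** Split $T=T'+T''$ spectrally, where $T''$ carries the eigenvalues exceeding $cm$ in absolute value. Then
$$
|\langle T'',S\rangle|\le\Lambda\|T''\|_*\le\Lambda|T''|^2/(cm).
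$$
The hypothesis applies to $T'$, and $|T|^2=|T'|^2+|T''|^2$. ∎

**Proof of Lemma 11.** Let $a(t,y)$ and $\Sigma(t,y)=\nabla_ya(t,y)$ be the mean and covariance of the probability measure proportional to $e^{\langle y,v\rangle-t|v|^2/2}\nu(dv)$. The Brascamp–Lieb and Cramér–Rao inequalities give
$$
(1+t+0.1)^{-1}I\preceq\Sigma(t,y)\preceq(1+t-0.1)^{-1}I.
$$
So $S(t,y)=(1+t)\Sigma(t,y)$ has spectrum in $[1/1.1,\,1/0.9]$, and $a$ is Lipschitz in $y$.

We use the basic facts of stochastic localization [Eldan (2013), El Alaoui and Montanari (2022)]. For a Brownian motion $W$, the solution of
$$
dy_t=a(t,y_t)\,dt+dW_t,\qquad y_0=0,
$$
has the law of $(tV+W_t)_{t\ge0}$, where $V\sim\nu$ is independent of $W$. The posterior mean $a_t=a(t,y_t)$ satisfies $da_t=\Sigma(t,y_t)\,dW_t$. As $t\to\infty$ it converges almost surely to a vector with law $\nu$.

Run two such equations, for $y$ and $y'$, driven by $W$ and $W'$. Write $S=S(t,y_t)$ and $S'=S(t,y'_t)$, and choose
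$$
dW'=\rho^TdW+(I-\rho^T\rho)^{1/2}dW'',\qquad\rho=\tfrac12S^{-1}(S^2+S'^2-2I)S'^{-1},
$$
where $W''$ is a Brownian motion independent of $W$. The bounds on $S$ and $S'$ give $\|\rho\|<1/3$. The joint system has locally Lipschitz coefficients of linear growth, so it has a strong solution. By Lévy's theorem $W'$ is a Brownian motion. Hence the limits $V$ and $V'$ of $a_t$ and $a'_t$ both have law $\nu$.

The continuous martingale $a_t-a'_t$ starts at zero and has covariation rate
$$
\frac{S^2+S'^2-S\rho S'-S'\rho^TS}{(1+t)^2}=\frac{2I}{(1+t)^2}.
$$
This rate is deterministic and integrates to $2I$. Therefore $V-V'\sim N(0,2I)$. ∎
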